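\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp asymptotics for logarithmic fragmentations\\ and for the convex hull of reflected Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
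\maketitle

\begin{abstract}
To model the convex hull of a Brownian motion reflected in a disk, Haas and Mallein studied a subordinator time-changed by the inverse of its integral. They found the large time equivalent of its Laplace transform under a regular variation hypothesis and three technical conditions. We remove the technical conditions and show that the remaining hypothesis is necessary. We also give an explicit equivalent beyond regular variation and, for every subordinator, an optimal upper bound and the exact exponential rate.

We then turn to the Brownian motion itself. We prove that the mean perimeter of its convex hull is $2\pi-(4\pi^{3/2}e^{1/4}+o(1))\,t^{1/4}e^{-2\sqrt t}$, as predicted by De Bruyne, B\'enichou, Majumdar and Schehr.
\end{abstract}

\section{Introduction and main results}

\subsection{The convex hull of reflected Brownian motion}

Let $B$ be a standard Brownian motion in the closed unit disk $\D\subset\mathbb C$, started at $0$ and reflected orthogonally on the circle $\mathbb S^1$. Write $\bar H_t$ for the convex hull of $B([0,t])$, and $\bar P_t$ and $\bar A_t$ for its perimeter and area. The hull fills the disk as $t\to\infty$, and one would like to know how fast. Cauchy's formula and rotation invariance give
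\begin{equation}\label{eq:cauchy}
2\pi-\E[\bar P_t]=2\pi\,\E\Big[1-\max_{s\le t}\Re B_s\Big],
\end{equation}
so the question concerns the time needed to reach a thin cap. De Bruyne, B\'enichou, Majumdar and Schehr \cite{DBMS} replaced the cap by its boundary arc, and treated the hitting time of the arc as an exponential variable. This led them to the prediction
\begin{equation}\label{eq:prediction}
2\pi-\E[\bar P_t]\underset{t\to\infty}{\sim}2\pi^{3/2}\,\mathsf A\; t^{1/4}e^{-2\sqrt t},
\end{equation}
with an amplitude for which they suggested the value $\mathsf A=2e^{1/4}$.

\subsection{The fragmentation model of Haas and Mallein}

Let $C_t=B([0,t])\cap\mathbb S^1$. Let $P_t$ be the perimeter of its convex hull, and let $\ell_1(t)\ge\ell_2(t)\ge\cdots$ be the lengths of the components of $\mathbb S^1\setminus C_t$, which we call gaps. Haas and Mallein \cite{HM} expected that $\E[\bar P_t-P_t]$ is negligible in \eqref{eq:prediction}. They modelled the gaps by a fragmentation process $(F_i(t))_{i\geq1}$, in the sense of Bertoin \cite{BSSF}, in which a mass $x$ splits at a rate proportional to $1/|\log x|$. The moments of this process are Laplace transforms of a time-changed subordinator, which we now describe.

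Let $\xi$ be a subordinator started at $0$, possibly killed, with Laplace exponent
\begin{equation}\label{eq:phi}
\phi(q)=\kappa+cq+\int_0^\infty(1-e^{-qy})\,\Pi(\dd y).
\end{equation}
We only exclude the trivial case where $\phi$ is constant. For $t,q>0$ set
\[
\rho(t)=\inf\Big\{u\ge0:\int_0^u\xi_r\,\dd r>t\Big\},\qquad M(t,q)=\E\big[e^{-q\xi_{\rho(t)}}\big].
\]
When $\xi$ is the subordinator attached to a tagged fragment, $M(t,q)=\E[\sum_iF_i(t)^{q+1}]$. The primitive of $\phi$ that vanishes at $0$ is
\begin{equation}\label{eq:Phi}
\Phi(z)=\kappa z+\frac c2z^2+\int_0^\infty(e^{-zy}-1+zy)\,\frac{\Pi(\dd y)}y,\qquad \Re z\ge0 .
\end{equation}
Its inverse on $[0,\infty)$, denoted by $\psi$, is again the Laplace exponent of a subordinator. Hence $\psi'$ is the Laplace transform of a measure $U$ on $[0,\infty)$. Theorem 1.2 of \cite{HM} states\footnote{Statement numbers refer to the arXiv version of \cite{HM}. The proof there assumes $\Pi\ne0$. If $\Pi=0$, then $U(\dd y)=(2\pi cy)^{-1/2}e^{-\kappa^2y/(2c)}\dd y$ and both sides of \eqref{eq:HM} equal $e^{-(\kappa+cq)\sqrt{2t/c}}$.} that
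\begin{equation}\label{eq:HM}
M(t,q)=\phi(q)\int_{(0,\infty)}e^{-\Phi(q)y-t/y}\,U(\dd y),\qquad t,q>0.
\end{equation}

Haas and Mallein drew two estimates from \eqref{eq:HM}. Their Proposition 1.3 is the general bound $M(t,q)\le C(q)(1+t^{1/8})e^{-2\sqrt{\Phi(q)t}}$. Their Theorem 1.5 is the equivalent
\begin{equation}\label{eq:HMasymp}
M(t,q)\underset{t\to\infty}{\sim}\frac{\sqrt\pi\,\phi(q)\,\Phi(q)^{\frac1{2(\gamma+1)}-\frac34}}{(\gamma+1)\,\Gamma\big(\frac\gamma{\gamma+1}\big)}\;t^{1/4}\,\psi(t^{-1/2})\,e^{-2\sqrt{\Phi(q)t}}.
\end{equation}
It is proved under the hypothesis
\begin{equation}\label{hyp:rv}\tag{$\mathbf H_\gamma$}
\phi\text{ varies regularly at $0$, with index }\gamma\in(0,1],
\end{equation}
together with the three conditions
\begin{equation}\label{hyp:tech}\tag{$\mathbf H_{\mathrm{tech}}$}
\int_0^\infty\frac{\Pi(\dd y)}y=\infty,\quad \exists a>0:\int_1^\infty e^{a\Re\Phi(i\theta)}\dd\theta<\infty,\quad \limsup_{\theta\to\infty}\Re\Phi(i\theta)<0 .
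\end{equation}
These conditions exclude the Poisson process, and thus the fragmentation in which every mass splits into two halves. The authors of \cite{HM} doubted that they were needed, and suggested that their general bound was not optimal.

\subsection{Main results}

The measure $U$ is rarely explicit. We begin with a version of \eqref{eq:HM} that involves only $\Phi$. Here $K_1$ is the modified Bessel function of the second kind, and all complex powers are principal.

\begin{theorem}\label{thm:formula}
For all $t,q>0$,
\[
M(t,q)=\frac{\phi(q)}\pi\int_\R\sqrt{\frac t{\Phi(q)-\Phi(i\theta)}}\;K_1\Big(2\sqrt{t(\Phi(q)-\Phi(i\theta))}\Big)\,\dd\theta,
\]
and the integral converges absolutely.
\end{theorem}

The next result also needs no hypothesis. Extend $\phi$ to $\R$ by \eqref{eq:phi}, with values in $[-\infty,\infty)$, and set
\[
q_0=\min\{s\in\R:\phi(s)\ge0\},\qquad \Lambda(q)=\int_{q_0}^q\phi(s)\,\dd s,\qquad m=\lim_{s\downarrow0}\frac{\phi(q_0+s)}s\in(0,\infty].
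\]
The minimum exists by monotone convergence, and $\Lambda\ge\Phi$ on $[0,\infty)$. If there is no killing, then simply $q_0=0$, $\Lambda=\Phi$ and $m=\E[\xi_1]$.

\begin{theorem}\label{thm:bound}
For all $t,q>0$,
\begin{equation}\label{eq:bound}
M(t,q)\le e^{-2\sqrt{\Lambda(q)t}},
\end{equation}
with equality when $\Pi=0$. Moreover,
\begin{equation}\label{eq:limits}
\lim_{t\to\infty}e^{2\sqrt{\Lambda(q)t}}M(t,q)=\frac{\phi(q)}{\sqrt{2m\Lambda(q)}}
\qquad\text{and}\qquad
\lim_{t\to\infty}\frac{\log M(t,q)}{\sqrt t}=-2\sqrt{\Lambda(q)} .
\end{equation}
\end{theorem}

Our main theorem determines the exact range of validity of \eqref{eq:HMasymp}, and that of the order of magnitude which it predicts. Put
\[
R_q(t)=\frac{M(t,q)}{t^{1/4}\,\psi(t^{-1/2})\,e^{-2\sqrt{\Phi(q)t}}},\qquad
v(x)=\frac1{2\pi}\int_{-x^{-1/3}}^{x^{-1/3}}e^{x\Phi(i\theta)}\,\dd\theta ,
\]
and consider the condition of positive increase, which is weaker than \eqref{hyp:rv}:
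\begin{equation}\label{hyp:P}\tag{$\mathbf P$}
\liminf_{s\downarrow0}\frac{\phi(2s)}{\phi(s)}>1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $q>0$.
\begin{enumerate}
\item[\textup{(i)}] The ratio $R_q(t)$ has a limit in $(0,\infty)$ as $t\to\infty$ if and only if \eqref{hyp:rv} holds for some $\gamma\in(0,1]$. In that case \eqref{eq:HMasymp} holds.
\item[\textup{(ii)}] One has $\liminf_{t\to\infty}R_q(t)>0$ if and only if \eqref{hyp:P} holds. In that case $v(x)/\psi(1/x)$ stays between two positive constants for large $x$, and
\begin{equation}\label{eq:general}
M(t,q)\underset{t\to\infty}{\sim}\sqrt\pi\,\phi(q)\,\Phi(q)^{-3/4}\;t^{1/4}\,v\Big(\sqrt{t/\Phi(q)}\Big)\,e^{-2\sqrt{\Phi(q)t}} .
\end{equation}
This remains true if $q$ depends on $t$, provided that $q$ is bounded and $t\,\Phi(q)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\E[\xi_1]<\infty$, then $v(x)\sim(2\pi mx)^{-1/2}$ by \eqref{eq:vRV} below. For $q=st^{-1/4}$ with $s>0$ fixed, \eqref{eq:general} then reads $M(t,q)\sim e^{-2\sqrt{\Phi(q)t}}$. This is the only step in which the central limit theorem \cite[Theorem 1.7(ii)]{HM} uses \eqref{hyp:tech}, so that assumption can be dropped there too.
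\end{remark}

At the excluded index $\gamma=0$ the constant in \eqref{eq:HMasymp} vanishes, and one might guess that $R_q(t)\to0$. This is false in general.

\begin{proposition}\label{prop:example}
Let $q>0$, and let $\epsilon(t)>0$ tend to $0$ as $t\to\infty$. There is an unkilled compound Poisson subordinator, with $\phi$ slowly varying at $0$, such that
\[
\limsup_{t\to\infty}\frac{e^{2\sqrt{\Phi(q)t}}M(t,q)}{\epsilon(t)}=\infty .
\]
For $\epsilon(t)=t^{-1/8}$, this subordinator satisfies $\liminf R_q=0$ and $\limsup R_q=\infty$.
\end{proposition}

Our last result is about the Brownian motion. It proves \eqref{eq:prediction} with $\mathsf A=2e^{1/4}$, and confirms that $\E[\bar P_t-P_t]$ is negligible.

\begin{theorem}\label{thm:hull}
As $t\to\infty$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] Both $2\pi-\E[\bar P_t]$ and $2\pi-\E[P_t]$ are equal to
$4\pi^{3/2}e^{1/4}\,t^{1/4}e^{-2\sqrt t}\,\big(1+O(t^{-1/2})\big)$.
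\item[\textup{(ii)}] For every $q>0$,
\[
\E\Big[\sum_{i}\ell_i(t)^{q+1}\Big]\sim2\pi^{3/2}(q+1)\,(4e^{1/8})^q\,(qt/2)^{1/4}\,e^{-\sqrt{2qt}} .
\]
\item[\textup{(iii)}] $\pi-\E[\bar A_t]\sim8\pi^{3/2}e^{1/4}\,t^{1/4}e^{-2\sqrt t}$.
\item[\textup{(iv)}] Almost surely, $\limsup t^{-1/2}\log(2\pi-\bar P_t)\le-3/\sqrt2$.
\end{enumerate}
\end{theorem}

Since $3/\sqrt2>2$, part (iv) shows that the mean in \eqref{eq:prediction} is carried by rare trajectories.

\subsection{Related results}

The proof of \eqref{eq:HMasymp} in \cite{HM} rests on local estimates of Doney and Rivero \cite{DR}, which control $U$ on intervals of bounded length and require \eqref{hyp:tech}. But \eqref{eq:HM} only involves averages of $U$ over windows of length about $\sqrt x$ around a point $x$. We estimate these averages directly by Fourier inversion. Scaling conditions of the type \eqref{hyp:P}, and comparisons such as Lemma~\ref{lem:Psi}, are standard in the study of transition densities; see Le\.zaj \cite{Lezaj} for spectrally one-sided processes. The necessity in Theorem~\ref{thm:main}(i) is a Mercerian statement in the spirit of the Drasin--Shea theorem \cite[Chapter 5]{BGT}. We deduce it from a theorem of Deny \cite{Deny}.

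The mean hitting time of a small arc was expanded by Singer, Schuss and Holcman \cite{SSH}. It was computed exactly by Caginalp and Chen \cite{CC}, whose formula we use. Rigorous asymptotics for the principal eigenvalue in narrow escape problems are known in several settings; see \cite{LRS,CLNSV} and their references. We need the tail of the hitting time of a cap, uniformly in time and with the constant term in the inverse eigenvalue. We give a direct proof, following the spectral approach to rare hitting times of Aldous and Brown \cite{AB}. For the hull of a Brownian motion stopped on the circle, see \cite{MPS}.

\paragraph{Organization of the paper.} Section~\ref{sec:fixed} contains the fixed time results, Theorem~\ref{thm:formula} and \eqref{eq:bound}. Theorem~\ref{thm:main}, the limits \eqref{eq:limits} and Proposition~\ref{prop:example} are proved in Section~\ref{sec:asymp}. Section~\ref{sec:hull} proves Theorem~\ref{thm:hull} and can be read independently. Section~\ref{sec:comparison} compares the two models.

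\section{The Laplace transform of \texorpdfstring{$\xi_\rho$}{the time-changed subordinator} at a fixed time}\label{sec:fixed}

\subsection{The L\'evy process with exponent \texorpdfstring{$\Phi$}{Phi}}

As observed in \cite{HM}, $\Phi$ is the Laplace exponent of a spectrally negative L\'evy process $X$, that is, $\E[e^{zX_y}]=e^{y\Phi(z)}$. We write $\Psi(\theta)=-\Phi(i\theta)$ for its characteristic exponent, so that $\Re\Psi\ge0$. The passage times $\sigma_z=\inf\{y:X_y>z\}$ satisfy $\E[e^{-s\sigma_z}]=e^{-z\psi(s)}$, as well as Kendall's identity
\begin{equation}\label{eq:kendall}
y\,\P(\sigma_z\in\dd y)\,\dd z=z\,\P(X_y\in\dd z)\,\dd y\qquad\text{on }(0,\infty)^2;
\end{equation}
see \cite[Chapter VII, Theorem 1 and Corollary 3]{BLevy}.

\begin{lemma}\label{lem:Psi}
\textup{(i)} There is $c_0>0$ such that $|\Psi(\theta)|\ge c_0\Phi(|\theta|)$ for all $\theta\in\R$.

\textup{(ii)} Under \eqref{hyp:P}, there are $c_1,\delta>0$ such that $\Re\Psi(\theta)\ge c_1\Phi(|\theta|)$ for $|\theta|\le\delta$.
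\end{lemma}

\begin{proof}
By symmetry we may take $\theta>0$. Then
\[
\sqrt2\,|\Psi(\theta)|\ge\Re\Psi(\theta)-\Im\Psi(\theta)=\kappa\theta+\frac c2\theta^2+\int_0^\infty(1-\cos\theta y+\theta y-\sin\theta y)\frac{\Pi(\dd y)}y .
\]
The ratio $(1-\cos s+s-\sin s)/(e^{-s}-1+s)$ is continuous and positive on $(0,\infty)$, and it tends to $1$ at both ends. This gives (i).

Under \eqref{hyp:P} we have $\kappa=0$, and there are $A,\delta>0$ such that $\phi(A\theta)\ge3\phi(\theta)$ for $\theta\le\delta$. Put $J(\theta)=c+\int_{(0,1/\theta]}y\,\Pi(\dd y)$. For $\theta\le\delta$,
\[
3\phi(\theta)\le\phi(A\theta)\le A\theta J(\theta)+\Pi((1/\theta,\infty))\le A\theta J(\theta)+2\phi(\theta).
\]
Since $1-\cos s\ge s^2/3$ on $[0,1]$, we get $\Re\Psi(\theta)\ge\theta^2J(\theta)/3\ge\theta\phi(\theta)/(3A)\ge\Phi(\theta)/(3A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

For $t>0$ and $\Re w>0$, let
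\[
k_t(w)=\int_0^\infty e^{-wy-t/y}\,\dd y=2\sqrt{t/w}\,K_1\big(2\sqrt{tw}\big).
\]
The expansion of $K_1$ at infinity \cite[9.7.2]{AS} gives, uniformly for $|tw|\ge1$,
\begin{equation}\label{eq:bessel}
k_t(w)=\sqrt\pi\,t^{1/4}w^{-3/4}e^{-2\sqrt{tw}}\big(1+O(|tw|^{-1/2})\big).
\end{equation}
Theorem~\ref{thm:formula} follows from \eqref{eq:HM} and the next lemma.

\begin{lemma}\label{lem:fourier}
For all $t,\lambda>0$, the function $k_t(\lambda+\Psi(\cdot))$ is integrable and
\[
f(t,\lambda):=\int_{(0,\infty)}e^{-\lambda y-t/y}\,U(\dd y)=\frac1{2\pi}\int_\R k_t(\lambda+\Psi(\theta))\,\dd\theta .
\]
\end{lemma}

\begin{proof}
For $|\theta|\ge1$, Lemma~\ref{lem:Psi}(i) and the convexity of $\Phi$ give $|\lambda+\Psi(\theta)|\ge c_0\Phi(1)|\theta|$. Also $\Re\sqrt w\ge\sqrt{|w|/2}$ when $\Re w\geq0$. Integrability thus follows from \eqref{eq:bessel}.

The finite measure $\int_0^\infty e^{-\lambda y-t/y}\,\P(X_y\in\cdot)\,\dd y$ has Fourier transform $k_t(\lambda+\Psi(\cdot))$. It therefore has a continuous density $n$, and $n(0)$ is the right-hand side in the lemma. By \eqref{eq:kendall}, for almost every $z>0$,
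\[
n(z)=\int e^{-t/y}\,\mu_z(\dd y),\qquad\text{where}\quad\mu_z(\dd y)=\frac yz\,e^{-\lambda y}\,\P(\sigma_z\in\dd y).
\]
The Laplace transform of $\mu_z$ at $s\ge0$ is $\psi'(\lambda+s)e^{-z\psi(\lambda+s)}$. Hence $\mu_z$ converges weakly on $[0,\infty)$ to $e^{-\lambda y}U(\dd y)$ as $z\downarrow0$. The function $y\mapsto e^{-t/y}$, extended by $0$ at $0$, is bounded and continuous, so $n(0)=f(t,\lambda)$.
\end{proof}

\subsection{Proof of the upper bound}

Let $Z=\xi_{\rho(t)}$ and $\lambda=\Phi(q)$. The expectations below are restricted to $\{Z<\infty\}$. The function $f$ is smooth and positive on $(0,\infty)^2$. Fubini's theorem and \eqref{eq:HM} give the following identity, which also appears in \cite[Section 2.3]{HM}:
\[
-\partial_tf(t,\lambda)=\int_\lambda^\infty f(t,s)\,\dd s=\int_q^\infty M(t,s)\,\dd s=\E\big[Z^{-1}e^{-qZ}\big].
\]
Thus $-\partial_tM=\phi(q)\,\E[Z^{-1}e^{-qZ}]$, while $-\partial_qM=\E[Ze^{-qZ}]$. By the Cauchy--Schwarz inequality,
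\[
\partial_tM\cdot\partial_qM\ge\phi(q)\,M^2 .
\]
So the function $w(t,\lambda)=-\log M(t,\psi(\lambda))$ is nonnegative, increases in each variable, and satisfies $\partial_tw\cdot\partial_\lambda w\ge1$. Along a ray through the origin,
\[
\frac{\dd}{\dd s}\,w(st,s\lambda)=t\,\partial_tw(st,s\lambda)+\lambda\,\partial_\lambda w(st,s\lambda)\ge2\sqrt{\lambda t}.
\]
Integrating over $s\in(0,1]$ gives $M(t,q)\le e^{-2\sqrt{\Phi(q)t}}$.

To replace $\Phi$ by $\Lambda$ we use an Esscher transform. The function $\widetilde\phi(s)=\phi(q_0+s)$ has the form \eqref{eq:phi}, with killing rate $\phi(q_0)$ and L\'evy measure $e^{-q_0y}\Pi(\dd y)$. Mark the associated objects with a tilde. Then $\widetilde\Phi(q-q_0)=\Lambda(q)=\Phi(q)+\Lambda(0)$. Hence $\psi'(\lambda)=\widetilde\psi'(\lambda+\Lambda(0))$, that is, $U(\dd y)=e^{-\Lambda(0)y}\,\widetilde U(\dd y)$. By \eqref{eq:HM},
\begin{equation}\label{eq:shift}
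M(t,q)=\widetilde M(t,q-q_0).
\end{equation}
The bound just proved, applied to $\widetilde M$, is \eqref{eq:bound}. If $\Pi=0$, then $\Lambda(q)=(\kappa+cq)^2/(2c)$ and $M(t,q)=e^{-(\kappa+cq)\sqrt{2t/c}}$, so equality holds. \qed

\section{Large time behavior of the Laplace transform}\label{sec:asymp}

Throughout this section we use the variables
\[
\lambda=\Phi(q),\qquad x=\sqrt{t/\lambda},\qquad N=\lambda x=\sqrt{\lambda t}.
\]
Since $\lambda y+t/y=2N+\lambda(y-x)^2/y$, formula \eqref{eq:HM} becomes
\begin{equation}\label{eq:vlambda}
M(t,q)=\phi(q)\sqrt{\frac{\pi x}\lambda}\;e^{-2N}\,v_\lambda(x),\qquad
v_\lambda(x):=\sqrt{\frac\lambda{\pi x}}\int_{(0,\infty)}e^{-\lambda(y-x)^2/y}\,U(\dd y).
\end{equation}
As $\sqrt{x/\lambda}=t^{1/4}\lambda^{-3/4}$, the equivalent \eqref{eq:general} says that $v_\lambda(x)\sim v(x)$. Also
\begin{equation}\label{eq:R}
R_q(t)=\sqrt\pi\,\phi(q)\,\lambda^{-3/4}\,\frac{v_\lambda(x)}{\psi\big(1/(x\sqrt\lambda)\big)} .
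\end{equation}

\subsection{Preliminaries: high frequencies and scaling limits}

The first lemma shows that frequencies away from $0$ never contribute. It takes the place of \eqref{hyp:tech}.

\begin{lemma}\label{lem:kernel}
We have $v_\lambda(x)=\frac1{2\pi}\int_\R G_N(x\Psi(\theta))\,\dd\theta$, for functions $G_N$ on $\{\Re w\ge0\}$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $G_N(w)\to e^{-w}$ locally uniformly as $N\to\infty$.
\item[\textup{(ii)}] $|G_N(w)|\le C_0e^{-2\sqrt{\Re w}}$ for $N\ge1$, where $C_0$ is universal.
\item[\textup{(iii)}] Given $\delta,\lambda_0>0$, there is $\eta>0$ such that $\int_{|\theta|>\delta}|G_N(x\Psi(\theta))|\,\dd\theta=O(e^{-\eta\sqrt x})$, uniformly for $\lambda\le\lambda_0$ and $N\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fourier} the formula holds with $G_N(w)=\sqrt{N/\pi}\,e^{2N}k_N(N+w)$. By \eqref{eq:bessel}, uniformly for $N\ge1$ and $\Re w\ge0$,
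\begin{equation}\label{eq:G}
G_N(w)=\big(1+O(1/N)\big)\,(1+w/N)^{-3/4}\exp\Big(-2N\big(\sqrt{1+w/N}-1\big)\Big).
\end{equation}
This gives (i). For (ii), put $a=\Re w$ and note that
\[
N\big(\Re\sqrt{1+w/N}-1\big)\ge N\big(\sqrt{1+a/N}-1\big)\ge\sqrt{1+a}-1 .
\]
For (iii), we use a bound that depends only on $|w|$. If $\Re w\ge0$, then
\[
\big(\Re\sqrt{\lambda+w}\big)^2-\lambda=\frac{|\lambda+w|+\Re w-\lambda}2\ge\frac{\sqrt{\lambda^2+|w|^2}-\lambda}2\ge\frac{|w|^2}{4(\lambda+|w|)},
\]
and therefore
\[
\Re\sqrt{\lambda+w}-\sqrt\lambda\ge\frac{|w|^2}{8(\lambda+|w|)^{3/2}} .
\]
Take $w=\Psi(\theta)$ with $|\theta|>\delta$. Lemma~\ref{lem:Psi}(i) gives $|w|\ge c_0|\theta|\Phi(\delta)/\delta$. So the last fraction is at least $\eta'\sqrt{|\theta|}$, with $\eta'>0$ independent of $\lambda\le\lambda_0$. By \eqref{eq:G}, $|G_N(x\Psi(\theta))|\le Ce^{-2\eta'\sqrt{t|\theta|}}$. Since $t=Nx\ge x\ge1/\lambda_0$, integration in $\theta$ gives (iii).
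\end{proof}

We treat the low frequencies by rescaling. For $r>0$, let
\[
\Phi_r(z)=r\,\Phi\big(z\,\psi(1/r)\big).
\]
This function has the form \eqref{eq:Phi}, and $\Phi_r(1)=1$. The objects attached to it carry the same subscript; for instance $\psi_r(a)=\psi(a/r)/\psi(1/r)$. Under \eqref{hyp:P}, Lemma~\ref{lem:Psi}(ii) and the convexity of $\Phi_r$ give
\begin{equation}\label{eq:sector}
\Re\Psi_r(\theta)\ge c_1(|\theta|-1)^+\qquad\text{for }|\theta|\le\delta/\psi(1/r).
\end{equation}

\begin{lemma}\label{lem:compact}
Every sequence tending to $\infty$ has a subsequence $(r_n)$ along which $\Phi_{r_n}$ converges locally uniformly on $\{\Re z\ge0\}$. The limit $\Phi_*$ has the form \eqref{eq:Phi}, with $\phi_*$ possibly constant. On $(0,\infty)$, the functions $\phi_{r_n}$ and $\psi_{r_n}$ converge to $\phi_*$ and $\psi_*$, together with their derivatives.

If \eqref{hyp:P} holds, then $U_*(\dd s)=u_*(s)\,\dd s$, where
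\[
u_*(s)=\frac1{2\pi}\int_\R e^{-s\Psi_*(\theta)}\,\dd\theta\in(0,\infty)\qquad\text{for every }s>0 .
\]
\end{lemma}

We call such a function $\Phi_*$ a \emph{scaling limit}.

\begin{proof}
Since $\phi_r$ is concave and $\int_0^1\phi_r=1$, we have $\phi_r(1)\le2$. For $\Re z\ge0$ we have $|1-e^{-zy}|\le2(2+|z|)(1-e^{-y})$, hence $|\phi_r(z)|\le4(2+|z|)$. The Arzel\`a--Ascoli theorem provides the subsequence. By holomorphy, all derivatives converge locally uniformly on $\{\Re z>0\}$. The class \eqref{eq:phi} is closed under pointwise limits on $(0,\infty)$ \cite[Chapter 3]{SSV}, so $\phi_*$ belongs to it. Then $\Phi_*$ is given by \eqref{eq:Phi}, by analytic continuation and continuity. As $\Phi_*(1)=1$, we have $\phi_*>0$ on $(0,\infty)$, and the convergence of the inverse functions follows.

Assume \eqref{hyp:P}. Then $\inf_{s>0}\phi_*(2s)/\phi_*(s)>1$, so $\phi_*$ is unbounded and $U_*(\{0\})=\psi_*'(\infty)=0$. By \eqref{eq:sector}, $\Re\Psi_*(\theta)\ge c_1(|\theta|-1)^+$ on $\R$. The L\'evy process with exponent $\Psi_*$ thus has a continuous density $p_s$ at each time $s>0$, and $u_*(s)=p_s(0)$ is continuous in $s$. Lemma~\ref{lem:fourier} for $\phi_*$ and Fubini's theorem show that $e^{-1/s}U_*(\dd s)$ and $e^{-1/s}u_*(s)\,\dd s$ have the same Laplace transform. Hence $U_*(\dd s)=u_*(s)\,\dd s$.

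The set $O=\{s>0:u_*(s)>0\}$ is open. It is stable under addition, because $p_{s+s'}(0)=\int p_s(z)p_{s'}(-z)\,\dd z$. Its infimum is $0$, since otherwise $\psi_*'$ would decay exponentially and $\psi_*$ would be bounded. So for any $s>0$, the set $O$ contains an interval $(a,b)\subset(0,s)$ and a point $s'<b-a$. It then contains $\bigcup_{j\geq0}(a+js',b+js')=(a,\infty)$, and in particular $s$.
\end{proof}

\begin{lemma}\label{lem:local}
Assume \eqref{hyp:P}. Let $\Phi_*$ be the scaling limit along $(r_n)$, and let $(\lambda_n)$ be bounded, with $\lambda_nr_n\to\infty$. Then, for every $s>0$,
\[
\lim_{n\to\infty}\frac{v_{\lambda_n}(sr_n)}{\psi(1/r_n)}=\lim_{n\to\infty}\frac{v(sr_n)}{\psi(1/r_n)}=u_*(s).
\]
\end{lemma}

\begin{proof}
Since $\phi$ is increasing and concave, $C^{-1}r^{-1}\le\psi(1/r)\le Cr^{-1/2}$ for large $r$. By Lemma~\ref{lem:kernel}(iii) and a change of variable,
\[
\frac{v_{\lambda_n}(sr_n)}{\psi(1/r_n)}=\frac1{2\pi}\int_{|\theta|\le\delta/\psi(1/r_n)}G_{s\lambda_nr_n}\big(s\Psi_{r_n}(\theta)\big)\,\dd\theta+o(1).
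\]
The integrand tends to $e^{-s\Psi_*(\theta)}$ by Lemma~\ref{lem:kernel}(i). It is dominated by an integrable function, by Lemma~\ref{lem:kernel}(ii) and \eqref{eq:sector}. This gives the first limit.

Likewise, $2\pi v(sr_n)/\psi(1/r_n)$ is the integral of $e^{-s\Psi_{r_n}(\theta)}$ over $|\theta|\le(sr_n)^{-1/3}/\psi(1/r_n)$. These intervals exhaust $\R$, and \eqref{eq:sector} again gives the domination.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Sufficiency}

Assume \eqref{hyp:P}. Consider any sequences $x_n\to\infty$ and $\lambda_n$ bounded, with $\lambda_nx_n\to\infty$. By Lemmas~\ref{lem:compact} and~\ref{lem:local}, along a subsequence, $v_{\lambda_n}(x_n)/\psi(1/x_n)$ and $v(x_n)/\psi(1/x_n)$ tend to the same limit in $(0,\infty)$. It follows that $v(x)/\psi(1/x)$ stays between two positive constants for large $x$, and that $v_\lambda(x)\sim v(x)$ in the stated regime. This proves \eqref{eq:general}. By concavity,
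\begin{equation}\label{eq:concave}
\min(1,b)\le\psi(ba)/\psi(a)\le\max(1,b)\qquad\text{for all }a,b>0,
\end{equation}
so \eqref{eq:R} gives $0<\liminf R_q\le\limsup R_q<\infty$.

Assume now \eqref{hyp:rv}, and set $\alpha=1/(\gamma+1)$. The only scaling limit has $\psi_*(a)=a^\alpha$, so $u_*(s)=\alpha s^{-\alpha}/\Gamma(1-\alpha)$. Therefore
\begin{equation}\label{eq:vRV}
v(x)\underset{x\to\infty}{\sim}\frac\alpha{\Gamma(1-\alpha)}\,\psi(1/x).
\end{equation}
Since $\psi(\sqrt{\lambda/t})\sim\lambda^{\alpha/2}\psi(t^{-1/2})$, the equivalent \eqref{eq:general} becomes \eqref{eq:HMasymp}.

\subsubsection{Necessity of positive increase}

Let $r\ge1/\lambda$ and $y>0$. On $[r,2r]$ we have $x^{-1/2}\le r^{-1/2}e^{4-2x/r}$. A Gaussian integration over $x\in\R$ then gives
\[
\int_r^{2r}\sqrt{\frac\lambda{\pi x}}\,e^{-\lambda(y-x)^2/y}\,\dd x\le e^4\sqrt{\frac yr}\,\exp\Big(-\frac{2y}r+\frac y{\lambda r^2}\Big)\le e^4\sqrt{\frac yr}\,e^{-y/r}.
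\]
We integrate against $U(\dd y)$ and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:min}
\inf_{[r,2r]}v_\lambda\le\frac{e^4}r\Big(\psi'(1/r)\cdot\frac{|\psi''(1/r)|}r\Big)^{1/2}=e^4\,\psi(1/r)\sqrt{\psi_r'(1)\,|\psi_r''(1)|}\,.
\end{equation}
Suppose that \eqref{hyp:P} fails, and choose $s_n\downarrow0$ with $\phi(2s_n)/\phi(s_n)\to1$. Take a scaling limit along a subsequence of $r_n=1/\Phi(s_n)$. It satisfies $\phi_*(2)=\phi_*(1)$. A nonconstant function of the form \eqref{eq:phi} is strictly increasing, so $\phi_*$ is constant and $\psi_*(a)=a$. Along the subsequence, $\psi_{r_n}'(1)\to1$ and $\psi_{r_n}''(1)\to0$. Now \eqref{eq:min}, \eqref{eq:concave} and \eqref{eq:R} give $\liminf R_q=0$. This completes the proof of (ii).

\subsubsection{Necessity of regular variation}

We use Deny's theorem \cite{Deny} in the following form. \emph{Let $\nu$ be a positive Radon measure with support $\R$, and let $F\ge0$ be a continuous function with $F=F*\nu$. Then $F$ is a mixture of the functions $y\mapsto e^{\alpha y}$, over the real $\alpha$ such that $\int e^{-\alpha y}\nu(\dd y)=1$.}

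Suppose that $R_q$ has a limit in $(0,\infty)$. Then \eqref{hyp:P} holds, by (ii). By \eqref{eq:R} and Lemma~\ref{lem:local}, there is a constant $\beta>0$ such that every scaling limit satisfies $u_*(s)=\beta\,\psi_*(1/(s\sqrt\lambda))$ for all $s>0$. Hence, for all $a>0$,
\[
\psi_*(a)=\int_0^\infty(1-e^{-as})\,u_*(s)\frac{\dd s}s=\beta\int_0^\infty(1-e^{-s})\,\psi_*\Big(\frac a{s\sqrt\lambda}\Big)\frac{\dd s}s .
\]
Deny's theorem applies to $F(y)=\psi_*(e^y)$. The admissible exponents are the solutions of
\[
\beta\lambda^{-\alpha/2}\int_0^\infty(1-e^{-s})\,s^{-\alpha-1}\,\dd s=1 .
\]
The left-hand side is finite only for $\alpha\in(0,1)$, and it is strictly convex there. So there are one or two solutions $\alpha_1\le\alpha_2$ in $(0,1)$, which do not depend on the scaling limit. Every scaling limit is thus of the form
\begin{equation}\label{eq:twopowers}
\psi_*(a)=p\,a^{\alpha_1}+(1-p)\,a^{\alpha_2},\qquad p\in[0,1].
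\end{equation}

We claim that $\chi(r)=\psi_r'(1)$ converges as $r\to\infty$. By \eqref{eq:twopowers}, its limit points lie in $[\alpha_1,\alpha_2]$. If it does not converge, it crosses some level $\bar\alpha\in(\alpha_1,\alpha_2)$ upwards at arbitrarily large times. So there are $r_n\to\infty$ with $\chi(r_n)=\bar\alpha$ and $\chi'(r_n)\ge0$. A scaling limit along a subsequence has $\psi_*'(1)=\bar\alpha$, hence $0<p<1$. Differentiating $\chi(r)=\psi'(1/r)/(r\psi(1/r))$, we find along this subsequence
\[
-r_n\chi'(r_n)=\psi_{r_n}''(1)+\psi_{r_n}'(1)-\psi_{r_n}'(1)^2\longrightarrow p(1-p)(\alpha_2-\alpha_1)^2>0,
\]
a contradiction.

So $\chi(r)\to\alpha$ for some $\alpha\in(0,1)$. Equivalently, $s\phi(s)/\Phi(s)\to1/\alpha$ as $s\downarrow0$. By integration, $\Phi$ varies regularly with index $1/\alpha$. Then $\phi$ varies regularly with index $\gamma=1/\alpha-1>0$, and $\gamma\le1$ by concavity. \qed

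\subsection{End of the proof of Theorem~\ref{thm:bound}}

For the first limit in \eqref{eq:limits}, we may assume $q_0=0$ by \eqref{eq:shift}. There are three cases.

If $m<\infty$, then \eqref{hyp:rv} holds with $\gamma=1$, and $\psi(a)\sim\sqrt{2a/m}$ as $a\downarrow0$. The claim is then \eqref{eq:HMasymp}.

If $\kappa>0$, then $m=\infty$ and $U$ has finite mass $1/\kappa$. By \eqref{eq:vlambda} and dominated convergence, $e^{2N}M(t,q)=\phi(q)\int e^{-\lambda(y-x)^2/y}U(\dd y)\to0$.

If $\kappa=0$ and $m=\infty$, Fatou's lemma gives $\Re\Psi(\theta)/\theta^2\to\infty$ as $\theta\to0$. Given $A>0$, choose $\delta$ such that $\Re\Psi(\theta)\ge A\theta^2$ on $[-\delta,\delta]$. Lemma~\ref{lem:kernel}(ii) and (iii) give $\limsup\sqrt x\,v_\lambda(x)\le C_0/\sqrt A$. As $A$ is arbitrary, $e^{2N}M(t,q)\to0$.

For the second limit, return to a general $q_0$. By \eqref{eq:bound}, only a lower bound is needed. Kill $\xi$ at its first jump larger than $A$. This can only increase $\xi_{\rho(t)}$, so it can only decrease $M(t,q)$. The new Laplace exponent is
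\[
\phi^A(s)=\kappa+\Pi((A,\infty))+cs+\int_{(0,A]}(1-e^{-sy})\,\Pi(\dd y).
\]
For large $A$ it is nonconstant. It is smooth on $\R$, so the corresponding $m$ is finite. The first limit, applied to $\phi^A$, gives
\[
\liminf_{t\to\infty}\frac{\log M(t,q)}{\sqrt t}\ge-2\Big(\int_{-\infty}^q\phi^A(s)^+\,\dd s\Big)^{1/2}.
\]
As $A\uparrow\infty$, $\phi^A$ decreases to $\phi$ everywhere on $\R$, so the integral decreases to $\Lambda(q)$. \qed

\subsection{Proof of Proposition~\ref{prop:example}}

Take $\kappa=c=0$ and $\Pi=\sum_{k\ge1}p_k\delta_{a_k}$, where $p_k=1/(k(k+1))$, $a_1=1$, and the numbers $a_k\ge2a_{k-1}$ are chosen below. The tail of $\Pi$ equals $1/k$ on $[a_{k-1},a_k)$. It is slowly varying at infinity, so $\phi$ is slowly varying at $0$. The process $X$ has unit drift, and it makes jumps $-a_j$ at rate $p_j/a_j$.

Let $k\ge2$ and $x_k=ka_k$. With probability at least $e^{-2}$, no jump of index $j\ge k$ occurs before time $2x_k$. In that case $X_y=y/k+Y_y$ on $[0,2x_k]$, where $Y$ is the compensated sum of the other jumps. Independently, by Kolmogorov's inequality, $|Y|\le2\sqrt{a_{k-1}x_k}$ on $[0,2x_k]$ with probability at least $1/2$. Take $a_k$ so large that $2k\sqrt{a_{k-1}x_k}\le x_k/2$. Then
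\[
\P\Big(|\sigma_{a_k}-x_k|\le2k\sqrt{a_{k-1}x_k}\Big)\ge\frac1{2e^2}.
\]
As noted in \cite[Lemma 2.2]{HM}, the identity $\psi'=1/(\phi\circ\psi)$ means that $U=\int_0^\infty\P(\sigma_{\xi_s}\in\cdot)\,\dd s$, with $\sigma$ and $\xi$ independent. Since $\P(\xi_s=a_k)\ge p_kse^{-s}$, we have $U\ge p_k\,\P(\sigma_{a_k}\in\cdot)$. At time $t_k=\lambda x_k^2$, formula \eqref{eq:vlambda} therefore gives
\[
e^{2\sqrt{\lambda t_k}}M(t_k,q)\ge\frac{\phi(q)\,p_k}{2e^2}\,e^{-8\lambda k^2a_{k-1}} .
\]
Whatever the sequence $(a_j)$, we have $1-e^{-s}\le\phi(s)\le1$. So $\phi(q)$ and $\lambda$ lie between positive constants that depend only on $q$. The right-hand side is thus bounded below by a positive number that depends only on $q$, $k$ and $a_{k-1}$. Inductively, choose $a_k$ so large that $k\,\epsilon(t_k)$ is smaller than this number for all possible values of $\lambda$. This proves the first assertion.

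For the second, $t^{1/4}\psi(t^{-1/2})$ varies regularly with index $-1/4$, so $\limsup R_q=\infty$. Since \eqref{hyp:P} fails, $\liminf R_q=0$. \qed

\section{Asymptotics of the convex hull}\label{sec:hull}

For $h\in(0,1)$, set
\[
\mathrm{Cap}_h=\{z\in\D:\Re z\ge1-h\},\qquad \mathrm{Arc}_h=\mathrm{Cap}_h\cap\mathbb S^1,\qquad a=a(h)=\log\frac2h+\frac14 .
\]
Let $F$ be either of these two sets, and let $T=\inf\{t\ge0:B_t\in F\}$. We write $\E_z$ for the expectation when $B_0=z$, and $\mathfrak m$ for the uniform probability measure on $\D$. Norms and scalar products are those of $L^2(\mathfrak m)$. All implied constants are independent of $h$ and $t$.

\subsection{The hitting time of a thin cap}

\begin{lemma}\label{lem:mean}
The function $G(z)=\E_z[T]$ is bounded. As $h\to0$,
\[
\int G\,\dd\mathfrak m=a+O(h^{1/4}),\qquad\|G-a\|=O(1),\qquad G(0)=a+O(1).
\]
\end{lemma}

\begin{proof}
Let $\cos\vartheta=1-h$ and define, for $z\in\D$,
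\[
S(z)=\sqrt{1-ze^{i\vartheta}}\sqrt{1-ze^{-i\vartheta}},\qquad W(z)=1-z+S(z),\qquad g(z)=\frac{1-|z|^2}2+\log\frac{|W(z)|^2}{2h}.
\]
The function $g$ is the solution found by Caginalp and Chen \cite{CC} for the arc. We check the properties that we need.

We have $S^2=(1-z)^2+2hz$ and $\Re S\ge0$. Hence $1-\Re z\le|W|\le4$, and $W(1)=\sqrt{2h}$. So $g$ is continuous on $\D$, it is smooth near every point other than $e^{\pm i\vartheta}$, and $\frac12\Delta g=-1$. On the unit circle,
\[
(1-z)^2=-z|1-z|^2,\qquad(1+z)^2=z|1+z|^2,\qquad S^2=z\,(2h-|1-z|^2).
\]
On $\mathrm{Arc}_h$ we have $|1-z|^2\le2h$, so $S$ and $1-z$ are orthogonal vectors. There $|W|^2=2h$ and $g=0$. On the rest of the circle, $(1+z)/S$ is purely imaginary. From $W'=(h-W)/S$ and $W\cdot(S-1+z)=2hz$ we get
\[
\frac{zW'}W=\frac12-\frac{1+z}{2S}.
\]
So the radial derivative of $g$ on $\mathbb S^1\setminus\mathrm{Arc}_h$ is $-1+2\Re(zW'/W)=0$.

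By It\^o's formula, $g(B_t)+t$ is a martingale up to the hitting time of any neighborhood of $F$. Shrinking the neighborhood and letting $t\to\infty$, we obtain
\[
G(z)=g(z)-\E_z[g(B_T)].
\]
If $z\in\mathrm{Cap}_h$, then $z=1+iy+O(h)$ with $y^2\le2h$. Hence $S^2=2h-y^2+O(h^{3/2})$, and so
\[
W=-iy\pm\sqrt{2h-y^2}+O(h^{3/4}).
\]
Thus $|W|^2=2h(1+O(h^{1/4}))$ and $g=O(h^{1/4})$ on $\mathrm{Cap}_h$. Therefore $G=g+O(h^{1/4})$, uniformly on $\D$.

Finally, $g-a=\frac14-\frac12|z|^2+2\log(|W|/2)$. This function has mean zero, because $\log|W|$ is harmonic and $W(0)=2$. It equals $1/4$ at the origin. It is bounded in $L^2$ uniformly in $h$, because $\log(1-\Re z)\in L^2(\mathfrak m)$.
\end{proof}

\begin{lemma}\label{lem:tail}
There are $h_0,\mu>0$ such that, for $h\le h_0$ and $t\ge1$,
\[
\P(T>t)=\big(1+O(1/a)\big)\exp\Big(-\frac t{a+O(1/a)}\Big)+O(e^{-\mu t}).
\]
\end{lemma}

\begin{proof}
The process killed at time $T$ is $\mathfrak m$-symmetric. Its Dirichlet form is the restriction of $\frac12\int|\nabla u|^2\dd\mathfrak m$ to a closed subspace of the Sobolev space $H^1$ of the disk \cite[Section 4.4]{FOT}. So $L^2(\D\setminus F)$ has an orthonormal basis of eigenfunctions $e_j$, which we extend by $0$ on $F$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We have $\lambda_1>0$, since $G$ is bounded. By the min-max principle $\lambda_2\ge\mu$, where $\mu$ is the first positive Neumann eigenvalue of $-\frac12\Delta$ in the disk.

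Let $b_j=\langle e_j,1\rangle$, with signs chosen so that $b_j\ge0$. Then $G=\sum_j\lambda_j^{-1}b_je_j$ and $\sum_jb_j^2\le1$. Let $Y$ be a random variable equal to $1/\lambda_j$ with probability $b_j^2$, and to $0$ with the remaining probability. Then $\E[Y]=\int G\,\dd\mathfrak m$ and $\E[Y^2]=\|G\|^2$. By Lemma~\ref{lem:mean}, $Y$ has mean $a+O(h^{1/4})$ and bounded variance. Chebyshev's inequality gives
\[
1-b_1^2\le\P(Y\le1/\mu)=O(a^{-2}).
\]
Hence $\E[Y]=b_1^2/\lambda_1+O(a^{-2})$, and
\begin{equation}\label{eq:eigen}
1/\lambda_1=a+O(1/a),\qquad\|e_1-1\|^2=2(1-b_1)=O(a^{-2}).
\end{equation}

The Neumann heat kernel of the disk is bounded at time $1$. So the measure $\P(B_1\in\cdot\,,T>1)$ has a density $\varphi$ with respect to $\mathfrak m$, with $\|\varphi\|=O(1)$. By the Markov property at time $1$,
\[
G(0)=\E[T\wedge1]+\langle\varphi,G\rangle=a\,\langle\varphi,1\rangle+O(1).
\]
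As $G(0)=a+O(1)$, we get $\langle\varphi,1\rangle=1+O(1/a)$. By \eqref{eq:eigen}, also $\langle\varphi,e_1\rangle=1+O(1/a)$. The lemma now follows from
\[
\P(T>t)=\sum_je^{-\lambda_j(t-1)}b_j\langle\varphi,e_j\rangle=e^{\lambda_1}b_1\langle\varphi,e_1\rangle\,e^{-\lambda_1t}+O(e^{-\mu t}).\qedhere
\]
\end{proof}

Let $d_t(\omega)\in[0,\pi]$ be the distance along the circle from $e^{i\omega}$ to $C_t$, with $d_t=\pi$ if $C_t$ is empty. Set
\[
D_t=1-\cos d_t(0),\qquad\bar D_t=1-\max_{s\le t}\Re B_s .
\]

\begin{lemma}\label{lem:moments}
For every fixed $p>0$, both $\E[D_t^p]$ and $\E[\bar D_t^{\,p}]$ are equal to
\[
\sqrt\pi\,(2e^{1/4})^p\,(pt)^{1/4}\,e^{-2\sqrt{pt}}\,\big(1+O(t^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
For $h<1$, the events $\{D_t>h\}$ and $\{\bar D_t>h\}$ are the event $\{T>t\}$, for $F=\mathrm{Arc}_h$ and $F=\mathrm{Cap}_h$ respectively. We integrate their probabilities against $ph^{p-1}\dd h$ over $(0,2)$. By monotonicity and Lemma~\ref{lem:tail}, the range $h\ge h_0$ contributes $O(e^{-\eta t})$ for some $\eta>0$. So does the remainder in that lemma. The substitution $h=2e^{1/4}e^{-a}$ turns what is left into
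\[
p\,(2e^{1/4})^p\int_{a(h_0)}^\infty\big(1+O(1/a)\big)\exp\Big(-pa-\frac t{a+O(1/a)}\Big)\,\dd a .
\]
We may take $h_0$ so small that the denominator is at most $11a/10$.

Let $I=[\frac12\sqrt{t/p},2\sqrt{t/p}]$. Outside $I$ we have $pa+t/a\ge\frac52\sqrt{pt}$. There, both the integrand and $e^{-pa-t/a}$ are $O(e^{-\frac{25}{11}\sqrt{pt}}e^{-pa/11})$, which is negligible. On $I$ we have $t/(a+O(1/a))=t/a+O(t^{-1/2})$. The integral is therefore $k_t(p)(1+O(t^{-1/2}))$, and \eqref{eq:bessel} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hull}}

If $\ell_1(t)\ge\pi$, then $B$ has missed one of finitely many fixed rotations of $\mathrm{Arc}_{h_0}$. This event has exponentially small probability by Lemma~\ref{lem:tail}. All the quantities considered are bounded, so we may ignore it.

\smallskip\noindent(i) By \eqref{eq:cauchy}, $2\pi-\E[\bar P_t]=2\pi\E[\bar D_t]$. Cauchy's formula also gives
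\begin{equation}\label{eq:Pt}
2\pi-P_t=\int_0^{2\pi}(1-\cos d_t(\omega))\,\dd\omega,
\end{equation}
and the right-hand side has mean $2\pi\E[D_t]$. Apply Lemma~\ref{lem:moments} with $p=1$.

\smallskip\noindent(ii) Integrating over each gap, we find
\begin{equation}\label{eq:gaps}
\sum_i\ell_i(t)^{q+1}=2^q(q+1)\int_0^{2\pi}d_t(\omega)^q\,\dd\omega .
\end{equation}
Moreover $d_t(0)^q=(2D_t)^{q/2}(1+O(D_t))$. The result follows from rotation invariance and Lemma~\ref{lem:moments}, applied with $p=q/2$ and $p=q/2+1$.

\smallskip\noindent(iii) Let $A_t$ be the area of the convex hull of $C_t$. Then
\[
\pi-A_t=\frac12\sum_i(\ell_i-\sin\ell_i)=\frac1{12}\sum_i\ell_i^3+O\Big(\sum_i\ell_i^5\Big),
\]
so by (ii) the stated equivalent holds for $\pi-\E[A_t]$.

The $i$th gap and its chord, of length $c_i\le\ell_i$, bound a circular segment. Let $z_i$ be a point of $\bar H_t$ in this segment at maximal distance $\delta_i\le\ell_i$ from the chord. Then $\bar A_t-A_t\le\sum_i\ell_i\delta_i$. Adding $z_1,\dots,z_n$ to $C_t$ replaces each of the first $n$ chords of the hull by two sides, of total length at least $\sqrt{c_i^2+4\delta_i^2}\ge c_i+\delta_i^2/\ell_i$. The perimeter is monotone under inclusion of convex sets, so $\sum_i\delta_i^2/\ell_i\le\bar P_t-P_t$. By the Cauchy--Schwarz inequality, (i) and (ii),
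\[
\E\Big[\sum_i\ell_i\delta_i\Big]\le\E\Big[\sum_i\ell_i^3\Big]^{1/2}\,\E[\bar P_t-P_t]^{1/2}=O\big(e^{-2\sqrt t}\big),
\]
which proves (iii).

\smallskip\noindent(iv) By \eqref{eq:Pt} and \eqref{eq:gaps}, $2\pi-\bar P_t\le2\pi-P_t\le\sum_i\ell_i^3\le(\sum_i\ell_i^2)^{3/2}$. By (ii) with $q=1$, Markov's inequality and the Borel--Cantelli lemma,
\[
\limsup_{n\to\infty}n^{-1/2}\log\sum_i\ell_i(n)^2\le-\sqrt2\qquad\text{almost surely}.
\]
This gives (iv) along the integers, and $\bar P_t$ is nondecreasing in $t$. \qed

\section{Comparison of the two models}\label{sec:comparison}

Haas and Mallein noticed that their model cannot produce the factor $t^{1/4}$ in \eqref{eq:prediction}. Theorem~\ref{thm:hull} shows that this factor is really present, and that replacing $\bar H_t$ by the hull of $C_t$ does not affect it. The discrepancy therefore arises when the gaps are replaced by a fragmentation. By Theorem~\ref{thm:bound}, matching the exponential rate forces $\Lambda(2)=1$. Then $\E[\sum_iF_i(t)^3]\le e^{-2\sqrt t}$, so the whole factor $t^{1/4}$ is lost.

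The two models already differ at the exponential scale, once several moments are compared. The moment of order $q+1$ decays like $e^{-2\sqrt{\Lambda(q)t}}$ for the fragmentation, and like $e^{-2\sqrt{(q/2)t}}$ for the gaps. Since $\Lambda$ is strictly convex, these rates agree for at most two values of $q$, whatever the splitting rule.

Two questions are not settled here. When \eqref{hyp:P} fails for $\phi(q_0+\cdot)$, we obtain the exponential rate of $M(t,q)$ but no simple equivalent; Proposition~\ref{prop:example} shows that the prefactor can then oscillate. We also do not prove a lower bound matching Theorem~\ref{thm:hull}(iv).

\end{document}
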